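\documentclass[aip,jmp,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Eulerian variational nonlinear WKB from a single identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The nonlinear WKB method replaces a partial differential equation with an
extended system for a periodic profile and a phase. Burby and Ruiz showed that,
for barotropic Euler-Poincar\'e fluids, the extended system in the Eulerian
frame obeys a variational principle. We give a short, self-contained proof of
their theorem, for the same action, by using one chain-rule identity twice.
Along a variation, the identity shows that the phase contributes no equation of
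its own. Along a spatial direction, it gives the momentum equation in its final
conservative form. The proof uses no Lin constraint formula, and it computes
neither the Euler-Lagrange equation of the fluid labels nor that of the phase.
The loop relabeling symmetry and the associated family of circulation
invariants are recovered in a few additional lines.
\end{abstract}

\maketitle

\section{Introduction}

A solution of a nonlinear wave equation that resembles a plane wave near each
point is naturally written as $\varphi(x,S(x))$, where the profile
$\varphi(x,\theta)$ is periodic in $\theta$ and $S$ is a phase. On such an
expression the spacetime derivative $\partial_\mu$ acts through the operator
\begin{align}
D_\mu=\partial_\mu+(\partial_\mu S)\,\partial_\theta .\label{D_def}
\end{align}
Writing $D_\mu$ in place of $\partial_\mu$ throughout the equation, and imposing
the result at every $\theta$, produces its \emph{nonlinear WKB extension}.
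Whitham\cite{Whitham_1965,Whitham_1970} discovered that the extension of an
Euler-Lagrange equation is governed by the $\theta$-average of the Lagrangian.

Ideal fluids present an obstacle, because their Euler-Poincar\'e variational
principle\cite{HMR_1998} does not vary the Eulerian fields freely. The
variational WKB theories of Dewar\cite{Dewar_1970} and of Gjaja and
Holm\cite{Gjaja_Holm_1996} are set instead in the frame of a mean flow. Burby
and Ruiz\cite{Burby_Ruiz} treated the Eulerian frame itself, taking the
back-to-labels map as one of the fields. Their main result, Theorem 3 of
Ref.\,\onlinecite{Burby_Ruiz}, identifies the critical points of an explicit
action with the solutions of the extended fluid equations, supplemented by two
transport equations.

They give two proofs. The first combines a general averaging theorem with a
variational principle for the unextended fluid. The second varies the extended
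action directly. Each contains three calculations:
\begin{itemize}
\item[(i)] the label equation is derived from a Lin constraint formula for the
variation of the velocity;
\item[(ii)] that equation is transformed into the momentum equation, by
eliminating a Lagrange multiplier and then assembling the remaining terms into a
divergence;
\item[(iii)] the phase equation, which expresses conservation of wave action, is
derived and then shown to follow from the other equations.
\end{itemize}
The purpose of this article is to prove the theorem without any of the three.
The main observation is that the label equation is needed only through its
contraction with the label gradient. Once the other equations hold, that
contraction is the divergence of the canonical stress tensor formed with the
operators $D_\mu$. The tensor is found by linear algebra, and the multiplier
cancels from it before any divergence is taken.

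The ingredients have a long history. Our identity is the one behind Noether's
theorem,\cite{Noether_1918} written with $D_\mu$ in place of $\partial_\mu$. Its
first use reproves Whitham's exact averaged principle.\cite{Whitham_1970} That
use also expresses a gauge symmetry which Burby and Ruiz, in the remark after
their Theorem 1, name as the reason for the redundancy in (iii). The closest
precedents for the second use concern continua without a phase variable. Beig
and Schmidt\cite{Beig_2003} note that the label equations of a relativistic
elastic body are equivalent to conservation of energy-momentum. Cotter, Holm,
and Hydon\cite{CHH_2007} obtain momentum conservation from a Noether identity
for Clebsch actions built on the back-to-labels map. That a fluid's Lagrangian
density can reduce to its pressure is familiar from Seliger and
Whitham.\cite{Seliger_1968} What we add is the proof assembled from these ideas;
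the action and the theorem belong to Burby and Ruiz.

Section \ref{sec:identity} establishes the identity. Section \ref{sec:main}
states and proves the theorem. Section \ref{sec:loops}, on which the theorem
does not depend, treats relabeling and circulation. Section
\ref{sec:discussion} compares the argument with the alternatives. As in
Ref.\,\onlinecite{Burby_Ruiz}, all maps are smooth and the fluid occupies
$Q=(S^1)^3$, where $S^1=\mathbb{R}/2\pi\mathbb{Z}$. We identify the label space
with $Q$.

\section{A basic identity for extended Lagrangians\label{sec:identity}}

In this section we fix notation and record the only lemma that the proof needs.
Set $M=[t_1,t_2]\times Q$, with coordinates $x^0=t,x^1,x^2,x^3$. The indices
$\mu,\nu$ run over $0,\dots,3$, the indices $i,j,a$ run over $1,2,3$, and
repeated indices are summed. A \emph{phase} is a map $S:M\to S^1$. A
\emph{profile} $\varphi$ is a finite list of functions on $M\times S^1$ with
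values in $\mathbb{R}$ or $S^1$; in either case their derivatives are
real-valued. When $(\varphi,S)$ depends on a parameter $\epsilon$, we supplement
Eq.\,\eqref{D_def} with
\begin{align}
D_\epsilon=\partial_\epsilon+(\partial_\epsilon S)\,\partial_\theta .
\end{align}

\begin{definition}
Let $\mathcal{L}(\varphi,z_0,\dots,z_3)$ be a smooth function, which we evaluate,
together with its partial derivatives, at $z_\mu=D_\mu\varphi$. Its
\emph{momenta} and its \emph{Euler-Lagrange expression} are
\begin{align}
\pi^\mu=\frac{\partial\mathcal{L}}{\partial z_\mu},\qquad
E=\frac{\partial\mathcal{L}}{\partial\varphi}-D_\mu\pi^\mu .
\end{align}
Both have one component for each component of $\varphi$. A dot denotes summation
over these components.
\end{definition}

\begin{lemma}\label{lem:identity}
If $X$ is any of the operators $D_\nu$, $D_\epsilon$, $\partial_\theta$, then
\begin{align}
E\cdot X\varphi=X\mathcal{L}-D_\mu(\pi^\mu\cdot X\varphi).\label{identity}
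\end{align}
\end{lemma}

\begin{proof}
Since $S$ is independent of $\theta$, we have $[\partial_\theta,D_\mu]=0$ and
$[D_\nu,D_\mu]=(\partial_\nu\partial_\mu S-\partial_\mu\partial_\nu S)
\,\partial_\theta=0$, and likewise $[D_\epsilon,D_\mu]=0$. The chain rule
therefore gives
\begin{align*}
X\mathcal{L}
=\frac{\partial\mathcal{L}}{\partial\varphi}\cdot X\varphi
+\pi^\mu\cdot D_\mu X\varphi
=E\cdot X\varphi+D_\mu(\pi^\mu\cdot X\varphi).
\end{align*}
\end{proof}

\section{Variational structure of the extended fluid equations\label{sec:main}}

We now recall the equations and the action of Ref.\,\onlinecite{Burby_Ruiz}, and
then apply Lemma \ref{lem:identity} to them. The operators written
$\partial_t^S$ and $\nabla^S$ there are our $D_0$ and $(D_1,D_2,D_3)$, and we
omit the tildes on profiles.

\begin{definition}[extLBEP equations]
Let $\mathcal{H}(p,\rho,\nabla\rho)$ be a smooth function of a momentum density
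$p\in\mathbb{R}^3$, a mass density $\rho>0$, and a density gradient. Evaluate
$\mathcal{H}$ and its partial derivatives at $(p,\rho,D_i\rho)$, and set
\begin{align}
u^i=\frac{\partial\mathcal{H}}{\partial p_i},\qquad
w^i=\frac{\partial\mathcal{H}}{\partial(\partial_i\rho)},\qquad
B=\frac{\partial\mathcal{H}}{\partial\rho}-D_iw^i ,
\end{align}
along with $u^0=1$ and $w^0=0$. The \emph{extended local barotropic
Euler-Poincar\'e (extLBEP) equations} for $(p,\rho,S)$ are
\begin{gather}
D_\mu(\rho u^\mu)=0,\label{continuity}\\
D_\mu(u^\mu p_j+w^\mu D_j\rho)+D_j(p_iu^i+\rho B-\mathcal{H})=0.\label{momentum}
\end{gather}
\end{definition}

\noindent For example, the isothermal Hamiltonian
$\mathcal{H}=|p|^2/(2\rho)+c^2\rho\ln\rho$ has $u^i=p_i/\rho$ and $w^i=0$, and
the last parenthesis in Eq.\,\eqref{momentum} is the pressure $c^2\rho$.

\begin{definition}[Extended action]
Let $\varphi=(h,p,\rho,\chi):M\times S^1\to
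Q\times\mathbb{R}^3\times\mathbb{R}\times\mathbb{R}$, where $h$ represents the
fluid labels and $\chi$ is a Lagrange multiplier. The pair $(\varphi,S)$ is
\emph{admissible} if $\rho>0$ and the $3\times3$ matrix $(D_jh^a)$ is invertible
at every point. In that case the velocity $v^\mu$ is uniquely defined by
\begin{align}
v^\mu D_\mu h=0,\qquad v^0=1,\label{v_def}
\end{align}
and the \emph{extended action} is
\begin{align}
\mathsf{A}(\varphi,S)
=\frac{1}{2\pi}\int_{M\times S^1}\mathcal{L}\,d^4x\,d\theta,\qquad
\mathcal{L}=p_iv^i+\rho\,v^\mu D_\mu\chi-\mathcal{H}.\label{action}
\end{align}
The pair is a \emph{critical point} if $\delta\mathsf{A}=0$ for all variations
$(\delta\varphi,\delta S)$ that vanish at $t=t_1,t_2$. Here $\delta$ denotes
$\partial_\epsilon$ at $\epsilon=0$ along a smooth family of admissible pairs.
\end{definition}

\begin{theorem}[Burby and Ruiz]\label{thm:main}
An admissible pair $(\varphi,S)$ is a critical point of $\mathsf{A}$ if and only
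if it satisfies the extLBEP equations \eqref{continuity}-\eqref{momentum} and
the transport equations
\begin{align}
u^\mu D_\mu h=0,\qquad u^\mu D_\mu\chi=B.\label{transport}
\end{align}
\end{theorem}

\begin{proof}
The density $\mathcal{L}$ is a function of $\varphi$ and $D_\mu\varphi$ alone,
so Lemma \ref{lem:identity} applies. We show (a) that criticality is equivalent
to $E=0$, and (b) that $E=0$ is equivalent to the stated equations.

\medskip\noindent (a): Take $X=D_\epsilon$ in Eq.\,\eqref{identity} and integrate
over $M\times S^1$. Because
$D_\mu f=\partial_\mu f+\partial_\theta(f\,\partial_\mu S)$, and similarly for
$D_\epsilon$, the first term on the right integrates to
$2\pi\,\delta\mathsf{A}$. The second integrates to zero by periodicity and the
endpoint conditions. Thus
\begin{align}
\delta\mathsf{A}=\frac{1}{2\pi}\int_{M\times S^1}
E\cdot(\delta\varphi+\delta S\,\partial_\theta\varphi)\,d^4x\,d\theta .
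\label{first_variation}
\end{align}
If $E=0$, the pair is critical. If the pair is critical, the choice
$\delta S=0$, $\delta\varphi=(t-t_1)(t_2-t)E$ gives $E=0$. This choice is
allowed because $(\varphi+\epsilon\,\delta\varphi,S)$ is admissible for small
$\epsilon$, by compactness.

\medskip\noindent (b): Since $v$ does not involve $p$, $\rho$, or $\chi$, the
corresponding components of $E$ can be read off from Eq.\,\eqref{action}:
\begin{align}
E_{p_i}=v^i-u^i,\qquad E_\rho=v^\mu D_\mu\chi-B,\qquad
E_\chi=-D_\mu(\rho v^\mu).\label{easy}
\end{align}
By Eq.\,\eqref{v_def}, $v=u$ is equivalent to $u^\mu D_\mu h=0$. Hence the
expressions \eqref{easy} all vanish if and only if Eqs.\,\eqref{continuity} and
\eqref{transport} hold. Suppose that they do. Then
\begin{align}
\mathcal{L}=p_iu^i+\rho B-\mathcal{H},\label{pressure}
\end{align}
and it remains to show that $E_h=0$ is equivalent to Eq.\,\eqref{momentum}.

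We will take $X=D_j$, so we need $\pi^\mu\cdot D_j\varphi$. Regard
Eq.\,\eqref{v_def} as a linear relation among the four vectors $D_\nu h$, and
displace one of them, $D_\mu h$, in the direction $D_jh$. The resulting rate of
change $\dot v^i$ obeys $\dot v^iD_ih+v^\mu D_jh=0$, so
$\dot v^i=-v^\mu\delta^i_j$. As
$\partial\mathcal{L}/\partial v^i=p_i+\rho D_i\chi$, this gives
\begin{align}
\pi^\mu_{h^a}D_jh^a=-v^\mu(p_j+\rho D_j\chi).\label{label_momentum}
\end{align}
The other momenta are $\pi^\mu_\chi=\rho v^\mu$, $\pi^\mu_\rho=-w^\mu$, and
$\pi^\mu_p=0$. In the sum over components the two terms containing $\chi$
cancel, leaving
\begin{align}
\pi^\mu\cdot D_j\varphi=-v^\mu p_j-w^\mu D_j\rho .
\end{align}
With $v=u$ and $E_p=E_\rho=E_\chi=0$, Eq.\,\eqref{identity} therefore reads
\begin{align}
E_{h^a}D_jh^a=D_\mu(u^\mu p_j+w^\mu D_j\rho)+D_j\mathcal{L}.
\end{align}
By Eq.\,\eqref{pressure}, the right side is exactly the left side of
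Eq.\,\eqref{momentum}. Since $(D_jh^a)$ is invertible, it vanishes for all $j$
if and only if $E_h=0$.
\end{proof}

\begin{remark}
Burby and Ruiz also require each map $h(t,\cdot,\theta)$ to be a diffeomorphism.
Their Lagrangian contains the inverse of $(D_jh^a)$, so admissibility is
implicit in their statement. Diffeomorphisms of $Q$ form an open set in the
$C^1$ topology, so their extra requirement excludes no variations. Theorem
\ref{thm:main} therefore contains their Theorem 3 in full. Their assumption that
$\mathcal{H}$ arises from a Legendre transform is not needed.
\end{remark}

The transport equations \eqref{transport} place no restriction on the fluid
variables.

\begin{corollary}\label{cor:lift}
Every solution $(p,\rho,S)$ of the extLBEP equations with $\rho>0$ is part of an
admissible critical point of $\mathsf{A}$.
\end{corollary}

\begin{proof}
The vector field $V=u^\mu D_\mu$ on $M\times S^1$ satisfies $Vt=1$. As
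$Q\times S^1$ is compact, its integral curves extend over all of $[t_1,t_2]$.
Solve $Vh=0$ and $V\chi=B$ along these curves, with $h^a=x^a$ and $\chi=0$ at
$t=t_1$. Applying $D_j$ to $Vh=0$ gives the linear system
$V(D_jh)=-(D_ju^i)D_ih$. The matrix $(D_jh^a)$ starts at the identity, and so it
remains invertible. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
Conservation of wave action played no part in the proof, but it is a third case
of the same identity. Taking $X=\partial_\theta$ at a critical point and
integrating over $\theta$ yields
\begin{align}
\partial_\mu\int_{S^1}\pi^\mu\cdot\partial_\theta\varphi\,d\theta=0 .
\end{align}
This way of obtaining wave action from a phase-shift parameter is due to
Hayes.\cite{Hayes_1970}
\end{remark}

\section{Loops of relabelings and circulation\label{sec:loops}}

Burby and Ruiz go on to show that $\mathsf{A}$ is invariant under loops of
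relabeling transformations, and that the extLBEP equations have a circulation
invariant for each point of $S^1$. In this section we recover both facts from
the formulas above.

\begin{proposition}
Let $\eta:Q\times S^1\to Q$ and $\tau:Q\times S^1\to\mathbb{R}$ be smooth, with
$\eta(\cdot,\alpha)$ a diffeomorphism for each $\alpha$. The substitution
\begin{align}
h'=\eta(h,\theta-S),\qquad \chi'=\chi+\tau(h,\theta-S),
\end{align}
with $p$, $\rho$, and $S$ unchanged, preserves admissibility and the density
$\mathcal{L}$.
\end{proposition}

\begin{proof}
Since $D_\mu(\theta-S)=0$, we have
$D_\mu h'=(\partial\eta/\partial h^a)D_\mu h^a$ and
$D_\mu\chi'=D_\mu\chi+(\partial\tau/\partial h^a)D_\mu h^a$. Thus the new label
gradient is invertible, and by Eq.\,\eqref{v_def} neither $v^\mu$ nor
$v^\mu D_\mu\chi$ changes.
\end{proof}

Given $\alpha\in S^1$ and a function $f$ on $M\times S^1$, write
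$\hat f(x)=f(x,\alpha+S(x))$ for $x\in M$. By the chain rule,
$\partial_\mu\hat f=\widehat{D_\mu f}$.

\begin{corollary}[Circulation]
Let $(p,\rho,S)$ solve the extLBEP equations with $\rho>0$, and fix
$\alpha\in S^1$. If the closed curve $C_t\subset Q$ moves with velocity
$\hat u^i$, then
\begin{align}
\frac{d}{dt}\oint_{C_t}\frac{\hat p_j}{\hat\rho}\,dx^j=0 .
\end{align}
\end{corollary}

\begin{proof}
We follow the classical argument based on Weber's transformation. Choose $h$ and
$\chi$ as in Corollary \ref{cor:lift}, and define $m_a$ by
$p_j+\rho D_j\chi=\rho\,m_aD_jh^a$. Equation \eqref{label_momentum} says that
$\pi^\mu_{h^a}=-\rho\,m_au^\mu$. Hence $0=E_{h^a}=D_\mu(\rho\,m_au^\mu)$, and
Eq.\,\eqref{continuity} gives $u^\mu D_\mu m_a=0$. Both $\hat m_a$ and
$\hat h^a$ are therefore constant along the trajectories of $\hat u$, so
\begin{align*}
\oint_{C_t}\frac{\hat p_j}{\hat\rho}\,dx^j
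=\oint_{C_t}\left(\hat m_a\,d\hat h^a-d\hat\chi\right)
=\oint_{C_t}\hat m_a\,d\hat h^a
\end{align*}
does not depend on $t$.
\end{proof}

\section{Discussion\label{sec:discussion}}

We have derived the variational principle for Eulerian nonlinear WKB from the
chain rule and the commutativity of the operators $D_\mu$. Of the calculations
listed in the Introduction, (iii) disappears because $\delta S$ enters
Eq.\,\eqref{first_variation} only through the combination
$\delta\varphi+\delta S\,\partial_\theta\varphi$. Calculations (i) and (ii) are
replaced by the pointwise formula \eqref{label_momentum}. In particular, the
proof never expands the divergence of the stress or the gradient of
$\mathcal{H}$. The complicated pressure in Eq.\,\eqref{momentum} appears all at
once, as the value of $\mathcal{L}$.

It is natural to compare this with another shortcut, implicit in
Ref.\,\onlinecite{Burby_Ruiz}. In proving their Theorem 4, Burby and Ruiz observe
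that $\mathsf{A}(\varphi,S)$ is the average over $\alpha$ of the unextended
action of $\hat\varphi$. Any symmetry of the unextended action may then be
applied separately at each $\alpha$, and we have no simplification of that
argument to offer. The same observation would dispose of (iii). It would,
however, leave the unextended variational principle to be proved. That requires
either (i) and (ii), as in their Proposition 1, or a passage to Clebsch variables
and back, along the lines of Ref.\,\onlinecite{CHH_2007}. Part (b) of our proof
supplies this step in the original variables and in both directions at once. It
is no longer for general $S$ than for $S=0$, so a preliminary reduction to the
unextended fluid would save nothing.

Finally, the results proved here are exact and involve no separation of scales.
The asymptotic part of Ref.\,\onlinecite{Burby_Ruiz}, which restricts the action
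to a slow manifold in order to model acoustic waves in a mean flow, is an
application of Theorem \ref{thm:main} that we have not revisited.

\begin{thebibliography}{99}

\bibitem{Whitham_1965}
G.~B. Whitham, ``A general approach to linear and non-linear dispersive waves
using a Lagrangian,'' J. Fluid Mech. \textbf{22}, 273 (1965).

\bibitem{Whitham_1970}
G.~B. Whitham, ``Two-timing, variational principles and waves,'' J. Fluid Mech.
\textbf{44}, 373 (1970).

\bibitem{HMR_1998}
D.~D. Holm, J.~E. Marsden, and T.~S. Ratiu, ``The Euler-Poincar\'e equations and
semidirect products with applications to continuum theories,'' Adv. Math.
\textbf{137}, 1 (1998).

\bibitem{Dewar_1970}
R.~L. Dewar, ``Interaction between hydromagnetic waves and a time-dependent,
inhomogeneous medium,'' Phys. Fluids \textbf{13}, 2710 (1970).

\bibitem{Gjaja_Holm_1996}
I.~Gjaja and D.~D. Holm, ``Self-consistent Hamiltonian dynamics of wave mean-flow
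interaction for a rotating stratified incompressible fluid,'' Physica D
\textbf{98}, 343 (1996).

\bibitem{Burby_Ruiz}
J.~W. Burby and D.~E. Ruiz, ``Variational nonlinear WKB in the Eulerian frame,''
J. Math. Phys. \textbf{61}, 053101 (2020), arXiv:1902.04221. Statements are
numbered as in the arXiv version.

\bibitem{Noether_1918}
E.~Noether, ``Invariante Variationsprobleme,'' Nachr. Ges. Wiss. G\"ottingen,
Math.-Phys. Kl., 235 (1918).

\bibitem{Beig_2003}
R.~Beig and B.~G. Schmidt, ``Relativistic elasticity,'' Class. Quantum Grav.
\textbf{20}, 889 (2003), arXiv:gr-qc/0211054. See Eqs.\,(2.11) and (4.7) of the
arXiv version.

\bibitem{CHH_2007}
C.~J. Cotter, D.~D. Holm, and P.~E. Hydon, ``Multisymplectic formulation of fluid
dynamics using the inverse map,'' Proc. R. Soc. A \textbf{463}, 2671 (2007),
arXiv:math/0702827.

\bibitem{Seliger_1968}
R.~L. Seliger and G.~B. Whitham, ``Variational principles in continuum
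mechanics,'' Proc. R. Soc. London A \textbf{305}, 1 (1968).

\bibitem{Hayes_1970}
W.~D. Hayes, ``Conservation of action and modal wave action,'' Proc. R. Soc.
London A \textbf{320}, 187 (1970).

\end{thebibliography}

\end{document}
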